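\documentclass[aps,pra]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Solvable domain walls in coupled real Ginzburg-Landau equations:
Multicomponent families, and all algebraic first-order reductions for two
components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Exact domain walls (DWs) are obtained for systems of any number of coupled
real Ginzburg-Landau (GL) equations. The diffusion coefficients are free
positive parameters, which determine the cross-interaction constants. One
formula gives all DWs that minimize the Lyapunov functional, including
composite ones, in which each trapped component has a free amplitude. For
three-component Bose-Einstein condensates (BECs), this yields two
two-parameter families of exact first-order wetting transitions at finite
couplings. For two components, with diffusion coefficients $D_{1,2}>0$ and
cross-interaction constant $G>1$, a converse is proved. A monotone DW obeys
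an algebraic first-order system, regular along the wall and at its ends, if
and only if $G-1$ equals $2D_{1}/D_{2}$, $2D_{2}/D_{1}$, or
$2(D_{1}-D_{2})^{2}/(9D_{1}D_{2})$. No ansatz, degree bound, symmetry, or
gradient structure is assumed for that system.
\end{abstract}

\maketitle

\noindent \textbf{Keywords}: grain boundary; Lyapunov functional;
superpotential; interface tension; wetting; monodromy

\section{Introduction}

Coupled real Ginzburg-Landau (GL) equations describe the competition of modes
near an instability threshold, a standard example being convection rolls with
different orientations \cite{CH}. Stationary real amplitudes $u_{j}(x)$ obey
\begin{equation}
D_{j}u_{j}''+u_{j}\Big(1-\sum_{k}G_{jk}u_{k}^{2}\Big)=0,\qquad
G_{jj}=1,\quad G_{jk}=G_{kj}.  \label{GL}
\end{equation}
The same equations govern coexisting Bose-Einstein condensates (BECs) with
healing lengths $\sqrt{D_{j}}$ \cite{Ind15,ITB}. Their solutions are critical
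points of the Lyapunov functional, which for BECs is the excess grand
potential:
\begin{equation}
L=\int_{-\infty}^{+\infty}\Big(\sum_{j}D_{j}u_{j}'^{2}+V\Big)dx,\qquad
V=\frac12\Big(1-\sum_{j}u_{j}^{2}\Big)^{2}
+\sum_{j<k}(G_{jk}-1)u_{j}^{2}u_{k}^{2}.  \label{L}
\end{equation}
If $G_{jk}>1$ for $j\neq k$, the nonnegative zeros of $V$ are the pure phases
$\mathbf e_{j}$, in which $u_{j}=1$ and the other amplitudes vanish. A domain
wall (DW) connects two of them. The infimum of $L$ over such connections is
the interface tension.

Few DWs are known exactly. For two components, with $G\equiv G_{12}$, an
elementary solution was found at $G=3$, $D_{1}=D_{2}$ by Malomed,
Nepomnyashchy and Tribelsky \cite{MNT}, and another at $G=3/2$,
$D_{2}=4D_{1}$ by Indekeu \textit{et al.} \cite{Ind15}. Malomed \cite{Mal}
solved the problem for all $G>1$ in the degenerate case $D_{2}=0$. He also
found a line of three-component systems, each with one exact DW that traps a
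bright soliton. Berx, Thu and Indekeu \cite{BTI} used the two elementary
solutions to locate a degenerate wetting transition of a ternary BEC at a
particular point with finite couplings.

More is known in scalar field theory, where second-order equations are
reduced to first-order ones by Bogomolny's method \cite{Bog}. The cubic
superpotential of Refs. \cite{BNRT,SV,AGM}, whose orbits are explicit,
corresponds to $G=1+2D_{1}/D_{2}$. Recently, Alonso-Izquierdo \textit{et al.}
\cite{AGGM} constructed quartic two-field models from irrational
superpotentials with singular points. Such constructions start from a chosen
form of the superpotential. They leave open whether other forms would solve
Eq. (\ref{GL}) at other values of the coefficients.

The present work has three results: (i) a formula for all minimizing DWs in a
family of systems with any number of mutually immiscible components; (ii)
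exact wetting transitions on two-parameter families of ternary systems, which
include the point of Ref. \cite{BTI}; (iii) a proof that the two-component DW
has an algebraic first-order reduction on three curves in the parameter
plane, and nowhere else. The superpotential used for (i) merges and extends
the two-field types of Refs. \cite{BNRT,SV,AGM,AGGM}, and no priority is
claimed for its two-component cases. The three results are presented in
Sections II, III and IV, and Section V is a summary.

\section{DWs in the multicomponent system with unequal diffusion
coefficients}

\subsection{The exact solution}

Consider components $u_{1},\dots,u_{n}$ with $D_{1}>\dots>D_{n}>0$, and one
more component, $u_{0}$, with any $D_{0}>0$. Let
\begin{equation}
G_{jk}=1+\frac{2(D_{j}-D_{k})^{2}}{9D_{j}D_{k}},\qquad
G_{j0}=1+\frac{2D_{j}}{D_{0}}\qquad(1\le j,k\le n).  \label{Gjk}
\end{equation}
Choose constants $c_{1},\dots,c_{n}\ge0$, not all zero, and
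$\tau_{0}\le+\infty$. For $\tau<\tau_{0}$, define
\begin{equation}
u_{0}^{2}=e^{3(\tau-\tau_{0})/D_{0}},\qquad
Z=\sum_{j=1}^{n}c_{j}D_{j}e^{\tau/D_{j}},\qquad
I=\frac32\int_{\tau}^{\tau_{0}}\frac{1-u_{0}^{2}}{Z^{3/2}}\,d\tau,
\label{ZI}
\end{equation}
with $u_{0}\equiv0$ if $\tau_{0}=+\infty$. Then Eq. (\ref{GL}) has the exact
solution
\begin{equation}
u_{j}^{2}=c_{j}e^{\tau/D_{j}}Z^{1/2}I\quad(1\le j\le n),\qquad
x=\frac{3}{2\sqrt2}\int\frac{d\tau}{Z^{3/4}I^{1/2}}.  \label{sol}
\end{equation}
At $x\to-\infty$ it tends to $\mathbf e_{i}$, where $i$ is the smallest index
with $c_{i}>0$. At $x\to+\infty$ it tends to $\mathbf e_{k}$, where $k=0$ if
$\tau_{0}$ is finite, and otherwise $k$ is the largest index with $c_{k}>0$.

Put $h_{0}=0$ and $h_{j}=\sqrt{D_{j}}$ for $j\ge1$. \textit{For
$h_{i}>h_{k}$, the nonnegative global minimizers of $L$ which lead from
$\mathbf e_{i}$ to $\mathbf e_{k}$ are precisely the solutions (\ref{ZI}),
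(\ref{sol}) with these limits. The tension is}
\begin{equation}
\sigma_{ik}=\frac{2\sqrt2}{3}\,(h_{i}-h_{k}).  \label{sigma}
\end{equation}
A common factor in the $c_{j}$ and a shift of $\tau$ do not affect the
profile. Apart from translations, one free parameter therefore remains for
each phase $j$ with $h_{i}>h_{j}>h_{k}$.

\subsection{The derivation and the proof of minimality}

Introduce
\begin{equation}
W=\frac{R}{\sqrt2}\Big(1-u_{0}^{2}-\frac S3\Big),\qquad
R=\Big(\sum_{j=1}^{n}D_{j}u_{j}^{2}\Big)^{1/2},\qquad
S=\sum_{j=1}^{n}u_{j}^{2}.  \label{W}
\end{equation}
At $R>0$, differentiation gives
\begin{equation}
\sum_{j=0}^{n}\frac{(\partial_{j}W)^{2}}{D_{j}}
=\frac12(1-u_{0}^{2}-S)^{2}
+\frac29\Big(R^{2}\sum_{j=1}^{n}\frac{u_{j}^{2}}{D_{j}}-S^{2}\Big)
+\frac{2R^{2}u_{0}^{2}}{D_{0}}=V.  \label{eik}
\end{equation}
The last equality follows from Eq. (\ref{Gjk}), because the second bracket
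equals $\sum_{1\le j<k}(D_{j}-D_{k})^{2}u_{j}^{2}u_{k}^{2}/(D_{j}D_{k})$.
Hence every solution of
\begin{equation}
D_{j}u_{j}'=-\partial_{j}W  \label{BPS}
\end{equation}
satisfies $D_{j}u_{j}''=\partial_{j}V/2$, which is Eq. (\ref{GL}).

In the variable defined by $d\tau/dx=2\sqrt2R/3$, Eq. (\ref{BPS}) reads
\begin{equation}
\frac{du_{0}^{2}}{d\tau}=\frac{3u_{0}^{2}}{D_{0}},\qquad
\frac{du_{j}^{2}}{d\tau}
=\Big(\frac1{D_{j}}-\frac{3(1-u_{0}^{2})-S}{2R^{2}}\Big)u_{j}^{2}.
\label{tau}
\end{equation}
The last fraction is the same for all $j$. So $u_{j}^{2}$ has the form
(\ref{sol}) with some function $I(\tau)$, and then $R^{2}=Z^{3/2}I$ and
$S=Z^{1/2}I\,dZ/d\tau$. Equation (\ref{tau}) reduces to
$dI/d\tau=-(3/2)(1-u_{0}^{2})Z^{-3/2}$, which is solved by Eq. (\ref{ZI}).

As $\tau\to-\infty$, one has $Z\sim c_{i}D_{i}e^{\tau/D_{i}}$ and
$I\sim D_{i}Z^{-3/2}$. Thus $\mathbf u\to\mathbf e_{i}$ and $x\to-\infty$.
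The other end is treated in the same way if $\tau_{0}=+\infty$. If $\tau_{0}$
is finite, $I$ has a double zero there, so that $\mathbf u\to\mathbf e_{0}$
and $x\to+\infty$.

By Eq. (\ref{eik}), the integrand of $L$ at $R>0$ is
\begin{equation}
\sum_{j=0}^{n}D_{j}\Big(u_{j}'+\frac{\partial_{j}W}{D_{j}}\Big)^{2}
-2\frac{dW}{dx}.
\end{equation}
The function $W$ is locally Lipschitz and vanishes at $R=0$, so $dW/dx=0$
almost everywhere on the set where $R=0$. Consequently
$L\ge2[W(\mathbf e_{i})-W(\mathbf e_{k})]$, with equality for solutions of
Eq. (\ref{BPS}). This proves Eq. (\ref{sigma}). The bound holds for complex
amplitudes too, as passing to their moduli does not increase $L$.

Conversely, a nonnegative minimizer solves Eq. (\ref{GL}), so each of its
components is either positive or identically zero. Then $R>0$ everywhere, and
Eq. (\ref{BPS}) holds. If $u_{0}\not\equiv0$, it increases, the final phase
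is $\mathbf e_{0}$, and $R\to0$ requires $I(\tau_{0})=0$. If $u_{0}\equiv0$,
then $\tau\to+\infty$ with bounded $R$, which requires $I(+\infty)=0$. In both
cases the integration constant is that of Eq. (\ref{ZI}).

\subsection{Two-component walls}

For $n=1$, one has $G=1+2D_{1}/D_{0}$. With $p=1/(G-1)$, the solution is the
known orbit \cite{SV,AGM}
\begin{equation}
u_{1}^{2}=1+\frac{u_{0}^{2p}-pu_{0}^{2}}{p-1},\qquad
u_{0}'=\frac{\sqrt{2D_{1}}}{D_{0}}\,u_{0}u_{1},  \label{two}
\end{equation}
understood as a limit at $G=2$. The walls of Refs. \cite{MNT} and
\cite{Ind15} correspond to $p=1/2$ and $p=2$.

For $n=2$ and $u_{0}\equiv0$, condition (\ref{Gjk}) is the curve on which
Indekeu and Van Schaeybroeck found degenerate wetting of a hard wall by a
binary BEC \cite{IVS}. An elementary example is $D_{1}=2$, $D_{2}=1$,
$G=10/9$:
\begin{equation}
u_{1}=\sqrt{1-z^{2}},\qquad u_{2}=z\sqrt{\frac{1+z}{2}},\qquad
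z'=\frac13z(1-z)\sqrt{1+z},\qquad 0<z<1.
\end{equation}
Each of the two families covers all $G>1$, with both diffusion coefficients
positive.

These walls are strictly monotone. Indeed, $W>0$ on them, and Eq. (\ref{W})
then shows that the mixed second derivative of $W$ is negative. The two slopes
thus obey a linear system with positive off-diagonal coefficients. If their
product were nonnegative somewhere, they would have a common strict sign at
all larger $x$. This is impossible, since one amplitude tends to $0$ from
above, while the other tends to $1$ and, by the maximum principle, never
exceeds $1$.

\section{Composite states and the wetting transition}

\subsection{An elementary family of composite states}

Take $n=2$, $D_{0}=D_{1}=1$ and $D_{2}=1/4$, so that $G_{10}=3$ and
$G_{12}=G_{20}=3/2$. This is the point located in Ref. \cite{BTI}. With
$T_{\pm}=\tanh[(x\pm X)/\sqrt2]$ and any $X\ge0$, the solution is
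\begin{equation}
u_{1}=\frac12\sqrt{(1-T_{+})(1-T_{-})},\qquad
u_{2}=\frac{T_{+}-T_{-}}{2},\qquad
u_{0}=\frac12\sqrt{(1+T_{+})(1+T_{-})}.  \label{elem}
\end{equation}
To verify it, put $P=T_{+}+T_{-}$. Then $R=(2-P)/4$ and
$1-u_{0}^{2}-S/3=R(4+P)/3$. Equation (\ref{BPS}) requires
$\sqrt2u_{j}'/u_{j}$ to be $-1-P/2$, $-P$ and $1-P/2$ for $j=1,2,0$, as is the
case for Eq. (\ref{elem}).

At $X=0$ this is the wall of Ref. \cite{MNT}. At $X>0$ it traps a bright
soliton of amplitude $\tanh(X/\sqrt2)$. In contrast to the composite state of
Ref. \cite{Mal}, the amplitude varies while all coefficients stay fixed. Every
member of the family is a global minimizer of $L$.

\subsection{The exact wetting transition}

Retain any three components with $h_{i}>h_{j}>h_{k}$. By Eq. (\ref{sigma}),
\begin{equation}
\sigma_{ik}=\sigma_{ij}+\sigma_{jk},
\end{equation}
which is Antonov's rule for wetting of the $i$--$k$ interface by phase $j$
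\cite{ITB}. Now replace $G_{ik}$ by $G_{ik}+\delta$. This leaves the binary
tensions $\sigma_{ij}$ and $\sigma_{jk}$ intact, and adds
$\delta\int u_{i}^{2}u_{k}^{2}dx$ to $L$.

For $\delta>0$, the lower bound $\sigma_{ij}+\sigma_{jk}$ persists. It is
approached by two widely separated binary walls with truncated tails. It is
not attained, because all minimizers at $\delta=0$ have $u_{i}u_{k}\ne0$.
Thus the interface is completely wet. For $\delta<0$, the use of the exact
$i$--$k$ wall as a trial function gives
\begin{equation}
\sigma_{ik}(\delta)\le\sigma_{ij}+\sigma_{jk}
-|\delta|\int u_{i}^{2}u_{k}^{2}\,dx .
\end{equation}
Hence the interface is not wet, and the slope of the tension jumps at
$\delta=0$. \textit{Equation (\ref{Gjk}) is therefore the exact location of a
first-order wetting transition, at which a continuum of films has the same
energy.} The cases $k=0$ and $k\ge1$ give two families of such transitions,
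each with two free ratios of healing lengths.

\section{Completeness of the list for the two-component system}

\subsection{The statement}

From here on there are two components, with $D_{1,2}>0$ and $G>1$. A DW means
a solution which leads from $\mathbf e_{1}$ to $\mathbf e_{2}$ with
$u_{1}'<0<u_{2}'$. An \textit{algebraic reduction} of the DW is a real vector
field $\mathbf F(u_{1},u_{2})$ with two properties. First, its components are
algebraic functions, analytic in a connected neighborhood of the orbit,
including its end points. Second, all solutions of
$\mathbf u'=\mathbf F(\mathbf u)$ solve Eq. (\ref{GL}), and the DW is one of
them.

\textit{A DW with an algebraic reduction exists if and only if}
\begin{equation}
G=1+\frac{2D_{1}}{D_{2}},\qquad\text{or}\qquad
G=1+\frac{2D_{2}}{D_{1}},\qquad\text{or}\qquad
G=1+\frac{2(D_{1}-D_{2})^{2}}{9D_{1}D_{2}}.  \label{curves}
\end{equation}

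Sufficiency was shown in Section II, where for $n=1$ one takes
$R=\sqrt{D_{1}}u_{1}$. The proof of necessity uses logarithmic terms in higher
variational equations, an idea from the theory of non-integrability
\cite{MRS}. Here it is applied to a single invariant surface, and no
additional first integral is assumed.

For $\{j,k\}=\{1,2\}$, define positive numbers $E_{j}$, $\mu_{j}$,
$\Lambda_{j}$ and $\nu_{j}$ by
\begin{equation}
E_{j}=\frac{2D_{j}}{D_{k}},\qquad \mu_{j}^{2}=(G-1)E_{j},\qquad
\Lambda_{j}=GE_{j}=\mu_{j}^{2}+E_{j}=\nu_{j}(\nu_{j}+1).
\end{equation}
They satisfy $E_{1}E_{2}=4$ and $E_{j}=2\mu_{j}/\mu_{k}$. The curves
(\ref{curves}) are $\mu_{2}=2$, $\mu_{1}=2$ and
$|1/\mu_{1}-1/\mu_{2}|=3/2$. The equality $\nu_{j}=\mu_{j}$ means
$E_{j}=\mu_{j}$, i.e., $\mu_{k}=2$. The equality $\nu_{j}+\mu_{j}=1$ means
$E_{j}=2-3\mu_{j}$, which gives the third curve.

Suppose that a reduction exists off these curves, so that
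\begin{equation}
\mu_{j}\ne2,\qquad \nu_{j}\ne\mu_{j},\qquad \nu_{j}+\mu_{j}\ne1
\qquad(j=1,2).  \label{off}
\end{equation}
A contradiction will be derived.

\subsection{The end points of the wall}

Near $\mathbf e_{j}$, write $u=u_{j}$ and $v=u_{k}$, measure $x$ in units of
$\sqrt{2D_{j}}$, and drop the index $j$:
\begin{equation}
u''=2u(u^{2}+Gv^{2}-1),\qquad v''=Ev(v^{2}+Gu^{2}-1).  \label{uv}
\end{equation}
Direct $x$ so that the DW tends to $(1,0)$ at $x\to+\infty$. Let $M$ and $J$
be the Jacobian matrices of $\mathbf F$ and of the right-hand side of Eq.
(\ref{uv}). That side equals $(\mathbf F\cdot\nabla)\mathbf F$, so along
orbits of $\mathbf F$
\begin{equation}
M'+M^{2}=J.  \label{Ric}
\end{equation}
At $(1,0)$ one has $\mathbf F=0$ and $M^{2}=\mathrm{diag}(4,\mu^{2})$. As
$\mu\ne2$, $M$ is diagonal there. It has a negative eigenvalue, since the DW
arrives at this point. Note also that, by Eq. (\ref{uv}), a stable or unstable
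curve of a saddle of $\mathbf F$ which is tangent to the $v$ axis has the form
\begin{equation}
u=1+\frac{G}{2(\mu^{2}-1)}v^{2}+O(v^{3}).  \label{parab}
\end{equation}
There are three cases.

\textit{Node}: $M=\mathrm{diag}(-2,-\mu)$. The graph of $\mathbf F$ coincides
locally with the two-dimensional stable manifold of Eq. (\ref{uv}). Hence it
contains the tail of the dark soliton, $u=\tanh x$, $v=0$.

\textit{Ordinary saddle}: $M=\mathrm{diag}(2,-\mu)$. The DW lies on the stable
curve and has $u<1$, so Eq. (\ref{parab}) gives $\mu<1$. The unstable curve
has exponent $2>\mu$. It is therefore the unique strong unstable manifold of
Eq. (\ref{uv}), which is the tail of the reversed dark soliton, with $v=0$.

\textit{Resonant saddle}: $M=\mathrm{diag}(-2,\mu)$. The DW lies on the
analytic stable curve, $v\sim\mathrm{const}\cdot(1-u)^{l}$, with a nonzero
constant and an integer $l\ge2$. Equation (\ref{uv}) then gives $\mu=2l$.

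The two ends cannot both be nodes. Otherwise all solutions of
$\boldsymbol\eta'=M\boldsymbol\eta$ along the DW would decay at both ends,
giving two independent zero modes of the linearized Eq. (\ref{GL}). But there
is only one such mode (cf. Ref. \cite{ABCP}). To see this, return to the
original variables, and put $\eta_{j}=\zeta_{j}u_{j}'$ and
$\omega=-2Gu_{1}u_{2}u_{1}'u_{2}'>0$. The functions
$f_{j}=D_{j}u_{j}'^{2}\zeta_{j}'=D_{j}(u_{j}'\eta_{j}'-u_{j}''\eta_{j})$
vanish at infinity and obey $f_{1}'=-f_{2}'=\omega(\zeta_{1}-\zeta_{2})$.
Thus $f_{2}=-f_{1}$ and
\begin{equation}
\Big(\frac{f_{1}'}{\omega}\Big)'
=\Big(\frac1{D_{1}u_{1}'^{2}}+\frac1{D_{2}u_{2}'^{2}}\Big)f_{1}.
\end{equation}
The maximum principle gives $f_{1}\equiv0$, whence
$\zeta_{1}=\zeta_{2}=\mathrm{const}$.

\subsection{The expansion about the dark soliton}

Set $\kappa=\mu$ at a node. At an ordinary saddle, set $\kappa=-\mu$ and
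replace $\mathbf F$ by $-\mathbf F$. In both cases $\kappa>-1$,
$\kappa\ne0$, and
\begin{equation}
F_{1}=s+p_{1}v+p_{2}v^{2}+\dots,\qquad
F_{2}=yv+q_{2}v^{2}+q_{3}v^{3}+\dots,\qquad s\equiv1-u^{2}.
\end{equation}
The coefficients are algebraic functions of $u$, analytic at $u=1$, and
$y(1)=-\kappa$. Put $u=\tanh x$, so that a prime means $s\,d/du$, and define
$\phi$ by $\phi'=y\phi$. Now expand Eq. (\ref{uv}) in powers of $v$.

The first order of the equation for $v$ is $sy_{u}+y^{2}=\Lambda u^{2}-E$, or
$\phi''=(\kappa^{2}-\Lambda s)\phi$. Analyticity of $y$ at $u=1$ selects
\begin{equation}
\phi\propto e^{-\kappa x}\,
{}_{2}F_{1}\Big(-\nu,\nu+1;1+\kappa;\frac{1-u}{2}\Big).  \label{phi}
\end{equation}
The first order of the equation for $u$ shows that $sp_{1}\phi$ is constant.
It vanishes at $x\to+\infty$, so $p_{1}=0$. The second order is
$(sp_{2})_{u}+2yp_{2}=2Gu$, which is also satisfied by $y_{u}/E$. Hence
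$s(p_{2}-y_{u}/E)\phi^{2}$ is constant, and $\kappa>-1$ gives
$p_{2}=y_{u}/E$.

The second order of the equation for $v$ yields $q_{2}=c\phi^{-3}$.
Analyticity at $u=1$ requires $c=0$, unless $\kappa=-2/3$. The third order,
$q_{3}'+4yq_{3}+2q_{2}^{2}+p_{2}y_{u}=E$, becomes
\begin{equation}
E(\phi^{4}q_{3})'=\Omega-2Ec^{2}\phi^{-2},\qquad
\Omega\equiv\phi^{4}(E^{2}-y_{u}^{2})=E^{2}\phi^{4}-\frac{H^{2}}{s^{2}},
\label{key}
\end{equation}
where $H=\phi'^{2}-(\kappa^{2}-\Lambda s)\phi^{2}$ satisfies
$dH/ds=\Lambda\phi^{2}$.

Equation (\ref{key}) persists under analytic continuation. The algebraic
function $q_{3}$ has Puiseux expansions at $u=\pm1$, and
$\phi^{-2}=(\chi/\phi)'$ for a second solution $\chi$ of the linear equation.
Therefore, for non-integer $\kappa$, the expansion of $\Omega$ in
exponentials at $x\to\pm\infty$ has no constant term, on any branch. This
leads to the following restriction.

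\textit{At a node or an ordinary saddle, one of three alternatives holds:}
\begin{equation}
\text{(a) }\nu\in\mathbb Z;\qquad
\text{(b) }\nu-\kappa\in\{0,1,2,\dots\};\qquad
\text{(c) }\kappa\in\{\tfrac12,\tfrac32,\dots\}\text{ and }6\nu\in\mathbb Z.
\label{abc}
\end{equation}

To prove it, suppose that (a) and (b) fail, and apply the connection formulas
of the hypergeometric function \cite{DLMF} at $u=-1$. If $\kappa$ is an
integer, $\phi$ contains a logarithm, whose coefficient is a nonzero multiple
of $\sin\pi\nu$. Then $y$ has infinitely many branches, which is impossible.
If $\kappa$ is not an integer,
\begin{equation}
\phi=A\psi_{-}+B\psi_{+},\qquad
\psi_{\pm}=s^{\pm\kappa/2}
\Big[1+\Big(\pm\kappa-\frac{\Lambda}{1\pm\kappa}\Big)\frac s4+O(s^{2})\Big].
\end{equation}
Here $A\propto1/\Gamma(\kappa-\nu)$ and $B\propto\sin\pi\nu$, with nonzero
factors, so $AB\ne0$. Write $H=A^{2}H_{-}+2ABH_{0}+B^{2}H_{+}$. Integration
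of $dH/ds=\Lambda\phi^{2}$ gives
\begin{equation}
H_{\pm}=\frac{\Lambda s^{1\pm\kappa}}{1\pm\kappa}[1+O(s)],\qquad
H_{0}=-2\kappa^{2}+\Lambda s-\frac{\Lambda^{2}s^{2}}{4(1-\kappa^{2})}
+O(s^{3}).
\end{equation}
The coefficient of $A^{2}B^{2}$ in $\Omega$ is thus
\[
6E^{2}-\frac{16\kappa^{4}}{s^{2}}+\frac{16\kappa^{2}\Lambda}{s}
-\frac{6\Lambda^{2}}{1-\kappa^{2}}+O(s).
\]
The constant terms of $s^{-1}=\cosh^{2}x$ and of $s^{-2}$ are $1/2$ and
$3/8$. With $E=\Lambda-\kappa^{2}$, the constant term of this coefficient is
\begin{equation}
C=\frac{2\Lambda\kappa^{2}(3\Lambda-2\kappa^{2}+2)}{\kappa^{2}-1}.
\end{equation}
It does not vanish, because $\Lambda>\kappa^{2}$. If $2\kappa\notin\mathbb Z$,
the other monomials in $A$ and $B$ have no constant terms, and a
contradiction is reached.

It remains to treat half-integer $\kappa$. At either end, let $a$ and $b$ be
the coefficients of the growing and of the decaying solution $\psi_{\pm}$ in a
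branch of $\phi$. The absence of the constant term means that
\begin{equation}
a^{2}(Ka^{2}+Cb^{2})=0,  \label{KC}
\end{equation}
where, by parity, the constant $K$ is the same at both ends. Since
$AB\neq0$, one has $K\ne0$. This excludes $\kappa=-1/2$, for which $b=0$ at
$u=1$.

By Eq. (\ref{KC}), $y$ has at most three branches. A circuit about an end
point reverses the sign of $a/b$. The original branch is changed by the
circuit about $u=-1$, and has $a=0$ at $u=1$, where the other branches come in
a pair. So there are exactly three branches, and each of the two circuits
transposes two of them. The circuit about infinity is then an even
permutation. Its cube fixes three lines in the two-dimensional space of
solutions, hence it is a scalar. The exponents at infinity differ by
$2\nu+1$, so $6\nu\in\mathbb Z$. This is alternative (c).

\subsection{Two special cases}

\textit{At a node or an ordinary saddle, $\nu\ne1$.} Indeed, if $\nu=1$, then
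$\kappa^{2}\ne1$ by Eq. (\ref{off}), and $0<E=2-\kappa^{2}<2$. With
$t=x-i\pi/2$, one may take
\[
\phi=e^{-\kappa t}(\coth t+\kappa)
=\frac1t+\Big(\frac13-\frac{\kappa^{2}}2\Big)t+\varepsilon t^{2}+\dots,
\qquad \varepsilon=\frac{\kappa(\kappa^{2}-1)}{3}\ne0.
\]
The even and odd parts of $H$ start with $-t^{-4}$ and $-8\varepsilon/t$, and
$s^{-2}=\sinh^{4}t$. Hence $\Omega$ has the residue
$4\varepsilon(E^{2}-4)\ne0$ at $t=0$. This contradicts Eq. (\ref{key}), since
$\phi^{-2}$ is regular there and $\phi^{4}q_{3}$ is a Puiseux series in $t$.

\textit{At an ordinary saddle, $\nu+\mu=2$ implies $\mu=2/3$.} Suppose
instead that $\mu\ne2/3$, so that $c=0$. Put $\beta=2\kappa+3\in(1,3)$ and
$w=\beta u^{2}$. Then $E=5\kappa+6$, $\phi=s^{\kappa/2}(w-1)$, and
$-(w-1)^{2}y_{u}=(\kappa+2)w^{2}+2\kappa w+E$. For $Q=E(w-1)^{4}q_{3}$, Eq.
(\ref{key}) reads
\begin{equation}
sQ_{u}-4\kappa uQ=\Pi\equiv
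2(\beta-1)w(w-3)\big[(3\beta-1)w^{2}-4\beta w+5\beta-3\big].  \label{Q}
\end{equation}
The average of the branches of $Q$ is a rational solution. Its finite poles
could only lie at $u=\pm1$, with order $2\kappa$. As $\kappa<0$, it is a
polynomial, and its degree is $7$.

The left-hand side of Eq. (\ref{Q}) maps even polynomials to odd ones, and
maps $u^{2m+1}$ to $(2m+1)u^{2m}-(2m+1+4\kappa)u^{2m+2}$. It is therefore
annihilated by the linear functional $\ell$ which vanishes on odd powers and
has
\begin{gather*}
\ell(u^{8})=105,\qquad \ell(u^{6})=15(2\beta+1),\qquad
\ell(u^{4})=3(4\beta^{2}-1),\\
\ell(u^{2})=(2\beta-3)(4\beta^{2}-1),\qquad \ell(1)=(2\beta-5)\ell(u^{2}).
\end{gather*}
However, $\ell(\Pi)=6\beta(\beta^{2}-1)(\beta^{2}-9)(3\beta-1)\ne0$, a
contradiction.

\subsection{The resonant saddle}

\textit{If $\mathbf e_{2}$ is a resonant saddle, then $\Lambda_{1}<6$.} To
prove this, use Eq. (\ref{uv}) at $\mathbf e_{2}$, where
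$\Lambda_{2}>\mu^{2}\ge16$, and suppose that $\Lambda_{1}\ge6$.

The unstable curve $\gamma$ of $\mathbf F$ has exponent $\mu>2$. It is the
unique strong unstable manifold of Eq. (\ref{uv}), so it is symmetric under
$v\to-v$. Thus $\mathbf F$ coincides on $\gamma$ with its mirror image. The
two fields are not identical, because the stable curve is not symmetric. Hence
$\gamma$ lies in the zero set of a nonzero algebraic function, i.e., on an
algebraic curve.

Follow the branch $v>0$ as a solution of Eq. (\ref{uv}). By Eq.
(\ref{parab}), it starts with $u>1$ and $u',v'>0$. Both amplitudes then stay
increasing and convex, and the inequality $u''\ge2u(u^{2}-1)$ forces blow-up
at a finite point $x_{*}$. The amplitudes and their slopes are algebraic
functions of $\rho=u+v$. In particular, $u/\rho$ has a limit, so
$\rho''/\rho^{3}$ and $\rho'/\rho^{2}$ have positive limits. It follows that
$u$ and $v$ have Puiseux expansions in $t=x_{*}-x$, and that
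$(tu,tv)\to(u_{*},v_{*})\ne(0,0)$.

If $v_{*}=0$, the leading term of $v$ is a multiple of $t^{-m}$ with
$0\le m<1$. Equation (\ref{uv}) then gives $m(m+1)=\Lambda_{2}$, which is
impossible. Likewise, $u_{*}=0$ would give $m(m+1)=\Lambda_{1}$. Therefore
$u_{*}^{2}+Gv_{*}^{2}=1$ and $Gu_{*}^{2}+v_{*}^{2}=2/E$, and
\[
t^{2}J\to
\begin{pmatrix}2+4u_{*}^{2}&4Gu_{*}v_{*}\\
2EGu_{*}v_{*}&2+2Ev_{*}^{2}\end{pmatrix}.
\]
Since $4G^{2}=\Lambda_{1}\Lambda_{2}$, the eigenvalues of this limit are $6$
and
\begin{equation}
\lambda=2-\frac{(\Lambda_{1}-2)(\Lambda_{2}-2)}{G^{2}-1}
<2-4\Big(1-\frac2{\Lambda_{1}}\Big)\Big(1-\frac2{\Lambda_{2}}\Big)
<-\frac13 .
\end{equation}

Rescale $v$ by a constant so that $J$ becomes symmetric. By Eq. (\ref{Ric}),
$(M-M^{T})'=-(\mathrm{tr}\,M)(M-M^{T})$ along $\gamma$. As $x\to-\infty$, $M$
is bounded and $\mathrm{tr}\,M\to\mu-2>0$, so $M=M^{T}$. Writing
$M=Y'Y^{-1}$ with $Y''=JY$ continues $M$ as a real meromorphic function to all
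$x<x_{*}$. Its entries remain algebraic in $\rho$, so $M$ has no poles at
small $t>0$.

Let $\mathbf n$ be a unit eigenvector of the limit matrix for $\lambda$, and
put $g=t\,\mathbf n\cdot M\mathbf n$. Equation (\ref{Ric}) and the inequality
$|M\mathbf n|\ge|\mathbf n\cdot M\mathbf n|$ give, at small $t$,
\[
\frac{dg}{d\ln(1/t)}\le-\frac13-g-g^{2}
=-\frac1{12}-\Big(g+\frac12\Big)^{2}.
\]
Thus $g$ diverges at a finite value of $\ln(1/t)$, contrary to the absence of
poles.

\subsection{The end of the proof}

First, let one end, say $\mathbf e_{2}$, be a resonant saddle, with
$\mu_{2}=2l$. Then $\Lambda_{1}<6$, so $\nu_{1}<2$ and $\mu_{1}<\sqrt6$. In
particular, $\mathbf e_{1}$ is not resonant, and Eq. (\ref{abc}) applies to
it. Further, $0<E_{1}=\mu_{1}/l<\mu_{1}$, whence
$\mu_{1}-1/2<\nu_{1}<\mu_{1}$.

Alternative (a) would give $\nu_{1}=1$, which has been excluded. Alternative
(b) is impossible at a node. At an ordinary saddle it gives
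$\nu_{1}+\mu_{1}=1$, contrary to Eq. (\ref{off}). Alternative (c), together
with $E_{1}>0$, leaves $(\mu_{1},\nu_{1})=(1/2,1/3)$, $(3/2,4/3)$ and
$(3/2,7/6)$. For these pairs $l=\mu_{1}/E_{1}$ equals $18/7$, $54/31$ and
$27/5$, none of which is an integer.

Hence neither end is resonant. As they are not both nodes, one of them, say
$\mathbf e_{2}$, is an ordinary saddle, with $\mu_{2}<1$. By Eq. (\ref{abc}),
either $\nu_{2}$ or $\nu_{2}+\mu_{2}$ is a positive integer, and the value $1$
is excluded for both. If $\nu_{2}+\mu_{2}=2$, then $\mu_{2}=2/3$ and
$E_{2}=8/3$. This gives $\mu_{1}=1/2$ and $\nu_{1}=\sqrt2-1/2$, which violates
Eq. (\ref{abc}) at $\mathbf e_{1}$.

In all remaining cases $\nu_{2}\ge2$, so $E_{2}>5$. Then $\mu_{1}<2/5$ and
$E_{1}<4/5$, whence $\nu_{1}<1$. At $\mathbf e_{1}$, Eq. (\ref{abc}) now
allows only $\nu_{1}=\mu_{1}$ or $\nu_{1}+\mu_{1}=1$. Both contradict Eq.
(\ref{off}), and the proof is complete.

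\section{Conclusion}

For the coupling constants (\ref{Gjk}), Eqs. (\ref{ZI}) and (\ref{sol}) give
all minimizing DWs of a system with any number of immiscible components, and
Eq. (\ref{sigma}) gives their tensions. The solutions include the elementary
walls of Refs. \cite{MNT,Ind15}, and composite states with free amplitudes,
such as (\ref{elem}). They also locate first-order wetting transitions of
ternary BECs at finite couplings. For two components, the three curves
(\ref{curves}) exhaust all parameters at which the DW has an algebraic
first-order reduction. Off these curves, no algebraic superpotential which is
regular along the wall and at its ends can produce it.

The classification concerns reductions. It does not rule out a closed-form
orbit which belongs to no such reduction. It also remains to extend the
classification to three or more components, and to the systems with linear
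coupling or group-velocity terms considered in Ref. \cite{Mal}.

\end{document}
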